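\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wavefronts of the non-local KPP-Fisher equation\\ with an even kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the behaviour at $+\infty$ of the semi-wavefronts $u=\phi(x+ct)$, $\phi(-\infty)=0$, of
$$u_t=u_{xx}+u(1-K*u),\qquad u\ge0,\ x\in\R.$$
First, we prove that $\phi(+\infty)=1$ whenever the probability measure $K$ is even. No restriction is placed on the speed, or on the width, tails or Fourier transform of $K$, so the equilibrium $1$ may be Turing unstable. For even kernels this settles a problem left open by Berestycki, Nadin, Perthame and Ryzhik. It follows that a front connecting $0$ and $1$ exists if and only if $c\ge2$. The proof combines a Riccati estimate for $\phi'/\phi$, modelled on the one used by Has\'ik and Trofimchuk for the delayed equation, with an integral identity. It also gives a frequency criterion for general kernels. Finally, we show that there are no periodic wave trains of speed $c\ge2$, whereas some even kernels do admit slower ones.
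\end{abstract}

\section{Introduction and main results}

The non-local KPP-Fisher equation
\begin{equation}\label{pde}
u_t(t,x)=u_{xx}(t,x)+u(t,x)\Big(1-\int_\R u(t,x-s)\,K(ds)\Big),\qquad u\ge0,\ x\in\R,
\end{equation}
is a basic model of a population whose members compete at a distance. Throughout the paper, $K$ is a Borel probability measure and $\hat K(\xi)=\int e^{-i\xi s}K(ds)$. A growth rate different from $1$ can be removed by dilating $K$. Planar waves in $\R^m$ lead to the same problem, with $K$ a marginal of the original kernel.

A function $u=\phi(x+ct)$, $c\ge0$, solves (\ref{pde}) when
\begin{equation}\label{tw}
\phi''(t)-c\phi'(t)+\phi(t)\big(1-(K*\phi)(t)\big)=0,\qquad t\in\R.
\end{equation}
A bounded positive solution of (\ref{tw}) is called a \emph{semi-wavefront} if $\phi(-\infty)=0<\liminf_{t\to+\infty}\phi(t)$, and a \emph{wavefront} if moreover $\phi(+\infty)=1$. A non-constant positive periodic solution with $c>0$ is a \emph{wave train}.

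Semi-wavefronts were constructed for all $c\ge2$ by Berestycki \emph{et al.} \cite{BNPR}, who left the state behind the front undetermined in general. They proved that $\phi(+\infty)=1$ if $\hat K>0$ or if $K$ is sufficiently narrow. In both cases the equilibrium $1$ is stable. However, it becomes Turing unstable as soon as $\xi^2+\Re\hat K(\xi)<0$ for some $\xi$. This happens, for instance, for the uniform distribution on $[-L,L]$ with $L\ge11$. In the unstable regime (\ref{pde}) can have periodic steady states \cite{HR} and modulated fronts invading them \cite{FH}, so it is natural to ask whether a semi-wavefront can end in a pattern. The computations of Nadin \emph{et al.} \cite{NPT} pointed instead to waves joining the two unstable constants $0$ and $1$.

Two kinds of partial answers followed. Fang and Zhao \cite{FZ} described the parameters for which a monotone wavefront exists. Alfaro and Coville \cite{AC} multiplied (\ref{tw}) by $\phi'$ and obtained $\phi(+\infty)=1$ when $c$ exceeds a threshold which depends on the second moment of $K$ and on an upper bound for $\phi$. Has\'ik \emph{et al.} \cite{HKNT} obtained further conditions of this kind, and proved the existence of semi-wavefronts for all integrable kernels. For a wide kernel these results leave out a long interval of speeds, which includes the minimal speed $c=2$. As far as we know, the question has remained open there, even for the uniform distribution.

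Our starting point is the work \cite{HT} of Has\'ik and Trofimchuk on the delayed equation, which corresponds to $K=\delta_h$. They take the logarithm of the profile and observe that its derivative solves a Riccati equation. For $c\ge2$, the slope is then confined by the roots of a quadratic polynomial. This gives \emph{a priori} bounds and, after a truncation, the existence of semi-wavefronts. To prove convergence, they insert the slope estimate into a one-dimensional map relating consecutive extrema. That last step needs slow oscillations, which are not available for a general two-sided kernel. We keep the slope estimate and insert it into an integral identity instead.

The mechanism is easiest to see on a wave train. Put $y=\phi'/\phi$, multiply (\ref{tw}) by $y$ and integrate over a period. If $K$ is even, the non-local term drops out and we are left with
$$\int\phi\,y^2\Big(c-\frac y2\Big)dt=0 .$$
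For $c\ge2$ the Riccati equation forces $y\le c/2$, and so $y\equiv0$. The multiplier $\phi'/\phi$ is the one behind MacArthur's minimum principle for symmetric competition without diffusion \cite{Mac}. Diffusion adds the indefinite cubic term, and this is exactly the term that the slope estimate controls.

\begin{thm}[Semi-wavefronts are wavefronts]\label{T1}
Let $K$ be even and $c\ge2$. Then every bounded non-negative solution of (\ref{tw}), other than the constants $0$ and $1$, is a wavefront. In particular, every semi-wavefront satisfies $\phi(+\infty)=1$, and there are no wave trains.
\end{thm}

\begin{thm}[Existence criterion for wavefronts]\label{T2}
Let $K$ be even. Then (\ref{pde}) has a wavefront of speed $c\geq 0$ if and only if $c\ge2$.
\end{thm}

Thus fronts joining two unstable states exist at every admissible speed, and an invasion that leaves a pattern behind it is never a travelling wave of fixed shape.

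Theorem \ref{T1} is a special case of a result for arbitrary kernels. For $c\ge2$, set
$$\lambda=\frac{c-\sqrt{c^2-4}}2\in(0,1],\qquad U=\Big(\int_{[0,+\infty)}e^{-\lambda s}K(ds)\Big)^{-1}\in[1,+\infty].$$

\begin{thm}[Frequency criterion]\label{T3}
Let $c\ge2$ and let $\phi\not\equiv0$ solve (\ref{tw}), with $0\le\phi\le M<+\infty$. Assume that, for some $\alpha,\beta\ge0$ and $\kappa>0$,
\begin{equation}\label{freq}
\alpha\Big(\frac{\xi^2}{M^2}+\Re\hat K(\xi)\Big)+\beta\Big(\frac{c-\lambda/2}{M}\,\xi^2+\xi\,\Im\hat K(\xi)\Big)\ge\kappa\,\xi^2,\qquad\xi\in\R.
\end{equation}
Then either $\phi\equiv1$ or $\phi$ is a wavefront.
\end{thm}

\begin{cor}\label{C4}
Let $c\ge2$. All semi-wavefronts of speed $c$ are wavefronts in each of the following cases:
\begin{enumerate}
\item $\alpha\Re\hat K(\xi)+\beta\,\xi\Im\hat K(\xi)\ge0$ on $\R$, for some $\alpha,\beta\ge0$ with $\alpha+\beta>0$;
\item $U<+\infty$ and $c-\lambda/2>U\omega$, where $\omega=\sup_{\xi>0}\xi^{-1}\int\sin(\xi s)K(ds)$.
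\end{enumerate}
\end{cor}

Inequality (\ref{freq}) has the form of Popov's criterion in control theory \cite{P}. Case 1 with $\beta=0$ contains the condition $\hat K>0$ of \cite{BNPR}, and with $\alpha=0$ it contains all even kernels. In case 2, the number $\omega$ depends only on the odd part of $K$.

\begin{rem}
Some hypothesis on $K$ is necessary. By \cite{HT}, if $K=\delta_{c\tau}$ with $\tau>\pi/2$ and $c$ large, then semi-wavefronts exist and none of them converges.
\end{rem}

Although the wavefronts may oscillate strongly, they satisfy an identity which does not involve the kernel.

\begin{thm}[Energy identity and amplitude of wavefronts]\label{T4}
Let $K$ be even, with $\int|s|K(ds)<\infty$. Then every wavefront satisfies
$$\int_\R\frac{\phi'^2}{\phi}\Big(c-\frac{\phi'}{2\phi}\Big)dt=\frac12,\qquad\int_\R\big((\sqrt\phi)'\big)^2dt\le\frac1{6c}.$$
If $K$ is supported in $[-L,L]$, then $\phi\le\big(1+\sqrt{L/(6c)}\big)^2$.
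\end{thm}

One might suspect that evenness alone rules out wave trains, through some hidden gradient structure. Our last result shows that it does not, so the restriction on $c$ in Theorem \ref{T1} cannot be dropped.

\begin{thm}[Existence of slow wave trains]\label{T5}
There are an even, smooth, compactly supported probability density $K$ and a speed $c\in(0,2)$ for which (\ref{tw}) has a wave train.
\end{thm}

We do not address the uniqueness or the stability of the wavefronts. We also do not know how close to $2$ the speed in Theorem \ref{T5} can be.

Section \ref{S2} derives the Riccati estimate and its consequences for the shape of the profiles. Theorems \ref{T1}, \ref{T3}, \ref{T4} and Corollary \ref{C4} are proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} contain the proofs of Theorems \ref{T2} and \ref{T5}. The Appendix constructs a weight which allows us to avoid any assumption on the tails of $K$.

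\section{Slope and shape of the profiles}\label{S2}

In this section $c\ge2$ and $K$ is arbitrary. For integrable kernels, bounds of the type given below were obtained in \cite{HKNT}. We include proofs because we need them for measures and for a truncated equation.

Put $q(y)=y^2-cy+1$. If $\phi>0$ solves $\phi''-c\phi'+(1-V(t))\phi=0$, then $y=\phi'/\phi$ solves
\begin{equation}\label{ric}
y'=V(t)-q(y).
\end{equation}
For $N\ge1$, set
$$\mathcal V_N=\{V\in C(\R):0\le V\le N\},\qquad\nu=\frac{c-\sqrt{c^2-4+4N}}2\le0 .$$
Note that $q(\lambda)=0$, $q(\nu)=N$ and $\lambda\le c/2$. We give $\mathcal V_N$ the topology of locally uniform convergence.

\begin{lem}\label{L1}
For each $V\in\mathcal V_N$, equation (\ref{ric}) has exactly one solution $y_V:\R\to[\nu,\lambda]$, and $y_V$ depends continuously on $V$. If $\phi$ is a bounded positive solution of $\phi''-c\phi'+(1-V)\phi=0$ on $\R$, then $\phi'/\phi=y_V$.
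\end{lem}

\begin{proof}
The right-hand side of (\ref{ric}) is non-negative at $y=\lambda$ and non-positive at $y=\nu$. By comparison, each of the inequalities $y>\lambda$ and $y<\nu$ persists for increasing $t$. Equivalently, $[\nu,\lambda]$ is invariant for decreasing $t$. The solutions with $y(j)=\lambda$, $j\in\mathbb N$, therefore stay in $[\nu,\lambda]$ on $(-\infty,j]$. A subsequence converges to a solution on $\R$.

If there were two such solutions $y_1>y_2$, then $d=y_1-y_2$ would satisfy
$$d'=(c-2y_1+d)\,d\ge d^2$$
and would blow up. This proves uniqueness. Continuity follows from uniqueness and the Arzel\`a-Ascoli theorem.

Finally, let $y=\phi'/\phi$. If $y(t_0)>\lambda$, then $y>\lambda$ on $[t_0,+\infty)$ and $\phi$ is unbounded. If $y(t_0)<\nu$, then $y'\le N-q(y)$ drives $y$ to $-\infty$ in finite time. Both are impossible, so $y=y_V$.
\end{proof}

The next two lemmas concern positive functions $\phi$ such that
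\begin{equation}\label{trunc}
\phi'/\phi=y_V,\qquad V=K*\min\{\phi,N\}.
\end{equation}
By Lemma \ref{L1}, every bounded positive solution of (\ref{tw}) satisfies (\ref{trunc}) for all $N\ge\max\{1,\sup\phi\}$.

\begin{lem}\label{L2}
There is $\delta=\delta(K,c,N)\in(0,1)$ with the following property. If $\phi$ satisfies (\ref{trunc}) and $\phi(t_0)\le\delta$, then $\phi'>0$ on $(-\infty,t_0]$ and $\phi\ge\phi(t_0)$ on $[t_0,+\infty)$.
\end{lem}

\begin{proof}
We have $|y_V|\le C_0:=\max\{1,|\nu|\}$. Choose $L$ with $N\,K(\{|s|>L\})\le1/4$, and put $\delta=\frac14e^{-C_0(L+3)}$.

Suppose that $\phi(t_1)\le\delta$. Then $\phi\le1/4$ within distance $L+3$ of $t_1$, and so $V\le1/2$ on $[t_1,t_1+3]$. On this interval $y'\le-y^2-1/2$ whenever $y\le0$. If $y(t_1)\le0$, the non-positive function $\arctan(\sqrt2\,y)$ would therefore decrease there by at least $3/\sqrt2>\pi/2$, which is impossible.

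Hence $\phi'>0$ at every point where $\phi\le\delta$. Both assertions follow.
\end{proof}

\begin{lem}\label{L3}
Assume that $U<N$ and that $\phi$ satisfies (\ref{trunc}). If $\phi(t_0)\le U$, then $\phi\le U$ on $[t_0,+\infty)$.
\end{lem}

\begin{proof}
Since $y\le\lambda$, we have $\phi(t-s)\ge\phi(t)e^{-\lambda s}$ for $s\ge0$. Thus $V(t)\ge\min\{\phi(t),N\}/U$, and $V>1$ wherever $\phi>U$.

If the lemma fails, there is $t_1$ with $\phi(t_1)>U$ and $y(t_1)>0$. For $t\ge t_1$, as long as $y>0$, we have $\phi>U$ and
$$y'=y(c-y)+V-1\ge(c-\lambda)y\ge y .$$
So $y$ remains positive and grows exponentially. This contradicts $y\le\lambda$.
\end{proof}

\begin{cor}\label{C5}
Let $\phi\not\equiv0$ be a bounded non-negative solution of (\ref{tw}). Then $\phi>0$, the functions $\phi'$ and $\phi''$ are bounded, and $\phi'/\phi\le\lambda$. Either $\inf\phi>0$, or $\phi$ is a semi-wavefront. More precisely, the second alternative holds if $\phi(t_0)\le\delta(K,c,N)$ for some $t_0$ and some $N\ge\max\{1,\sup\phi\}$. Every semi-wavefront satisfies $\phi\le U$.
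\end{cor}

\begin{proof}
A zero of $\phi$ would be a double zero of a solution of a linear second order equation. So $\phi>0$, and the bounds on the derivatives come from Lemma \ref{L1} and (\ref{tw}).

Suppose that $\phi(t_0)\le\delta$. By Lemma \ref{L2}, $\liminf_{t\to+\infty}\phi(t)>0$ and the limit $\ell=\phi(-\infty)\in[0,1)$ exists. The derivative of the bounded function $\phi'-c\phi$ tends to $-\ell(1-\ell)$ as $t\to-\infty$. Hence $\ell=0$.

The last assertion is trivial if $U=+\infty$. Otherwise it follows from Lemma \ref{L3} with $N$ large.
\end{proof}

\section{Integral identities and the convergence of semi-wavefronts}\label{S3}

Let $\phi>0$ solve (\ref{tw}), and put $w=\phi-1$, $y=\phi'/\phi$. Then
$$K*w=y'+y^2-cy,\qquad w'=\phi y,\qquad(w-\ln\phi)'=wy .$$
Multiplying the first relation by $w$ and by $w'$, we obtain
\begin{align}
y^2+w\,(K*w)&=\big(wy-c(w-\ln\phi)\big)',\label{idA}\\
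\Big(c-\frac y2\Big)\phi y^2+w'\,(K*w)&=\Big(\frac12\phi y^2\Big)'.\label{idB}
\end{align}
Identity (\ref{idA}) is the one that underlies the case $\hat K>0$ in \cite{BNPR}. Identity (\ref{idB}) becomes useful once we know that $y\le\lambda$.

We will integrate both identities against the following weight, which is constructed in the Appendix.

\begin{lem}\label{Lw}
For each $\varepsilon\in(0,1)$ there is a positive, integrable, Lipschitz function $\chi$ such that $|\chi'|\le\varepsilon\chi$ almost everywhere and
$$\int|\chi(t+s)-\chi(t)|\,K(ds)\le\eta^2\chi(t),\qquad t\in\R.$$
Here $\eta=\eta(\varepsilon)\ge\sqrt\varepsilon$, and $\eta\to0$ as $\varepsilon\to0$.
\end{lem}

\begin{prop}\label{P1}
Let $c\ge2$ and assume (\ref{freq}). If $\phi$ solves (\ref{tw}) and $0<m\le\phi\le M$, then $\phi\equiv1$.
\end{prop}

\begin{proof}
We write $\|\cdot\|$ for the norm of $L^2(\R)$. Set $f=\sqrt\chi\,w$. Since $w$ and $w'$ are bounded, $f\in H^1(\R)$. Put $E=\|f\|^2+\|f'\|^2$. The constants in the symbols $O(\cdot)$ below do not depend on $\varepsilon$, which we take small.

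\underline{Step I.} We first move the weight through the derivative and the convolution. Clearly,
$$f'=\sqrt\chi\,w'+e_1,\qquad\|e_1\|\le\frac\varepsilon2\|f\|.$$
Also $K*f=\sqrt\chi\,(K*w)+e_2$, where
$$e_2(t)=\int\big(\sqrt{\chi(t-s)}-\sqrt{\chi(t)}\big)w(t-s)\,K(ds).$$
By the Cauchy-Schwarz inequality, the bound $(\sqrt a-\sqrt b)^2\le|a-b|$ and Lemma \ref{Lw},
$$\|e_2\|^2\le\int w^2(r)\int|\chi(r)-\chi(r+s)|\,K(ds)\,dr\le\eta^2\|f\|^2 .$$
Since $\|K*f\|\le\|f\|$, Plancherel's theorem gives
\begin{align*}
\int\chi\,w'^2&=\|f'\|^2+O(\eta)E=\frac1{2\pi}\int\xi^2|\hat f|^2d\xi+O(\eta)E,\\
\int\chi\,w\,(K*w)&=\frac1{2\pi}\int\Re\hat K\,|\hat f|^2d\xi+O(\eta)E,\\
\int\chi\,w'\,(K*w)&=\frac1{2\pi}\int\xi\,\Im\hat K\,|\hat f|^2d\xi+O(\eta)E .
\end{align*}

\underline{Step II.} The right-hand sides of (\ref{idA}) and (\ref{idB}) have the form $H'$, where $H$ and $H'$ are bounded. Moreover, $|H|=O(w^2+w'^2)$, because $m\le\phi\le M$. Therefore
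$$\int\chi H'=-\int\chi'H=O(\varepsilon)E=O(\eta)E .$$
On the left-hand sides, Corollary \ref{C5} gives
$$y^2\ge\frac{w'^2}{M^2},\qquad\Big(c-\frac y2\Big)\phi y^2\ge\frac{c-\lambda/2}M\,w'^2 .$$
Multiply (\ref{idA}) by $\alpha\chi$ and (\ref{idB}) by $\beta\chi$, add, and integrate. By Step I and (\ref{freq}),
\begin{equation}\label{e1}
\kappa\|f'\|^2\le O(\eta)E .
\end{equation}

\underline{Step III.} It remains to control $\|f\|$. Choose $\xi_0>0$ such that $\Re\hat K\ge1/2$ on $[-\xi_0,\xi_0]$. Since $|\hat K|\le1$,
$$\Re\hat K(\xi)\ge\frac12-\frac{3\xi^2}{2\xi_0^2},\qquad\xi\in\R.$$
Now integrate (\ref{idA}) against $\chi$ and discard the term $y^2$. This yields
\begin{equation}\label{e2}
\frac12\|f\|^2\le\frac3{2\xi_0^2}\|f'\|^2+O(\eta)E .
\end{equation}
By (\ref{e1}) and (\ref{e2}), $E\le O(\eta)E$. For small $\varepsilon$ this forces $E=0$, that is, $\phi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
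If $\inf\phi>0$, we apply Proposition \ref{P1}. Otherwise $\phi$ is a semi-wavefront, by Corollary \ref{C5}. Let $t_j\to+\infty$. Since $\phi'$ and $\phi''$ are bounded, a subsequence of $\phi(\cdot+t_j)$ converges in $C^1_{loc}(\R)$ to some $\phi_*$, and
$$0<\liminf_{t\to+\infty}\phi(t)\le\phi_*\le M .$$
By dominated convergence, $\phi_*$ solves (\ref{tw}). Proposition \ref{P1} gives $\phi_*\equiv1$. As the sequence $t_j$ was arbitrary, $\phi(+\infty)=1$ and $\phi'(+\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C4}]
If $K$ is even, then $\Im\hat K=0$. So (\ref{freq}) holds for every $M$, with $\alpha=0$, $\beta=1$ and $\kappa=(c-\lambda/2)/M$.

In case 1 of the corollary, (\ref{freq}) holds for every $M$, with $\kappa=\alpha/M^2+\beta(c-\lambda/2)/M$. In case 2 we may take $M=U$, by Corollary \ref{C5}. Since $\xi\Im\hat K(\xi)\ge-\omega\xi^2$, inequality (\ref{freq}) holds with $\alpha=0$ and $\beta=1$.
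\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A wavefront has $c\ge2$; this is shown independently at the end of Section \ref{S4}. Set
$$Q(t)=\frac12\int\Big(w(t)w(t-s)+\int_{t-s}^tw'(r)w(r+s)\,dr\Big)K(ds).$$
The integrand is $O(1+|s|)$, and its derivative in $t$ is $w'(t)\big(w(t-s)+w(t+s)\big)$. Since $K$ is even, $Q'=w'\,(K*w)$.

We have $w(-\infty)=-1$, $w(+\infty)=0$ and $w'(\pm\infty)=0$. By dominated convergence, $Q(-\infty)=1/2$ and $Q(+\infty)=0$. Also $\phi y^2\to0$ at both ends. Integrating (\ref{idB}), we obtain the stated identity. The inequality follows from $c-y/2\ge3c/4$ and $\phi y^2=4((\sqrt\phi)')^2$.

Finally, let $K$ be supported in $[-L,L]$ and suppose that $\sup\phi>1$. The supremum is attained at some $t_0$, where (\ref{tw}) gives $(K*\phi)(t_0)\le1$. Thus $\phi(t_1)\le1$ for some $t_1$ with $|t_1-t_0|\le L$. By the Cauchy-Schwarz inequality, $\sqrt{\phi(t_0)}\le1+\sqrt{L/(6c)}$.
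\end{proof}

\section{Existence of wavefronts for $c\ge2$}\label{S4}

As in \cite{HT}, we truncate the equation above the \emph{a priori} bound and use a fixed point theorem. Working directly with the Riccati equation makes upper and lower solutions unnecessary, and covers $c=2$ at the same time.

\begin{prop}\label{P2}
If $c\ge2$ and $K([0,+\infty))>0$, then (\ref{tw}) has a semi-wavefront.
\end{prop}

\begin{proof}
Here $U<+\infty$. Take $N=U+1$ and let $\delta=\delta(K,c,N)$ be as in Lemma \ref{L2}. For $V\in\mathcal V_N$, define
$$\phi_V(t)=\delta\exp\int_0^ty_V(s)\,ds,\qquad\mathcal AV=K*\min\{\phi_V,N\}.$$
The set $\mathcal V_N$ is closed and convex in the Fr\'echet space $C(\R)$, and $\mathcal A$ maps it into itself. The functions $\min\{\phi_V,N\}$ have the common Lipschitz constant $C_0N$, and so do the functions $\mathcal AV$. Hence $\mathcal A(\mathcal V_N)$ is relatively compact. By Lemma \ref{L1} and dominated convergence, $\mathcal A$ is continuous. The Schauder-Tychonoff theorem provides a fixed point $V$.

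The function $\phi=\phi_V$ satisfies (\ref{trunc}), and $\phi(0)=\delta<U$. Lemma \ref{L2} gives $\phi\le\delta$ on $(-\infty,0]$, and Lemma \ref{L3} gives $\phi\le U$ on $[0,+\infty)$. Therefore $V=K*\phi$, and $\phi$ is a bounded positive solution of (\ref{tw}). Since $\phi(0)=\delta$, it is a semi-wavefront by Corollary \ref{C5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
An even measure has $K([0,+\infty))\ge1/2$. For $c\ge2$, a wavefront is thus given by Proposition \ref{P2} and Theorem \ref{T1}.

Conversely, let $0\le c<2$ and suppose that $\phi$ is a semi-wavefront. Then $(K*\phi)(-\infty)=0$. By (\ref{ric}), on some half-line $(-\infty,t_0]$ we have
$$y'\le-\Big(y-\frac c2\Big)^2-a^2,\qquad a^2=\frac12\Big(1-\frac{c^2}4\Big)>0 .$$
The bounded function $\arctan\big((y-c/2)/a\big)$ then has derivative at most $-a$ on this half-line, a contradiction.
\end{proof}

\section{Wave trains at small speeds}\label{S5}

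To prove Theorem \ref{T5}, we prescribe the competition term, solve a linear problem for the profile, and recover the kernel at the end. The drift comes from a resonance between four Fourier modes. Travelling waves produced by resonant modes are familiar in reflection symmetric systems, see \cite{AGH}.

\underline{Step I.} Let $W(t)=\sum_{1\le|n|\le4}W_ne^{int}$, where $W_{-n}=\overline{W_n}$ and
$$W_1=1,\qquad W_2=e^{i\theta_2},\qquad W_3=-\rho e^{i\theta_3},\qquad W_4=e^{i\theta_4},\qquad\rho>0 .$$
We set $W_n=0$ for all other $n$. Write $\theta=(\theta_2,\theta_3,\theta_4)$ and $X=(\theta,\sigma)\in\R^4$.

Zero is a simple eigenvalue of $d^2/dt^2$ on $2\pi$-periodic functions. So, for small $\varepsilon$ and locally uniformly in $(X,\rho)$, the problem
\begin{equation}\label{eig}
\psi''-\varepsilon\sigma\psi'-\varepsilon W\psi=\Lambda\psi
\end{equation}
has a unique $2\pi$-periodic solution $\psi>0$ of mean $1$ with $(\psi,\Lambda)$ close to $(1,0)$. It is analytic in $(X,\rho,\varepsilon)$, and $\Lambda=O(\varepsilon^2)$. For $n\ne0$, its Fourier coefficients satisfy
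$$n^2\psi_n=-\varepsilon W_n+\varepsilon^2\Big(\frac{i\sigma W_n}n+\sum_{j\ne0}\frac{W_{n-j}W_j}{j^2}\Big)+O(\varepsilon^3).$$
Consequently, the functions
$$P_n(X,\rho,\varepsilon)=\varepsilon^{-2}n^2\Im(\overline{W_n}\psi_n),\qquad n=1,\dots,4,$$
are analytic up to $\varepsilon=0$. We look for a zero of $P=(P_1,\dots,P_4)$ with $\varepsilon>0$ and $\sigma\ne0$. When $X=0$, both $W$ and $\psi$ are even, so $P(0,\rho,\varepsilon)=0$.

\underline{Step II.} At $\varepsilon=0$, the above expansion gives $P=\sigma e+\mathcal MT$, where
$$e=\begin{pmatrix}1\\1/2\\\rho^2/3\\1/4\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}-5/4&-13/36&-25/144&0\\1&-10/9&0&-5/16\\0&5/4&-17/16&0\\0&0&10/9&1/4\end{pmatrix},$$
and
\begin{align*}
T_1&=\Im(W_1^2\overline{W_2})=-\sin\theta_2,&T_2&=\Im(W_1W_2\overline{W_3})=-\rho\sin(\theta_2-\theta_3),\\
T_3&=\Im(W_1W_3\overline{W_4})=-\rho\sin(\theta_3-\theta_4),&T_4&=\Im(W_2^2\overline{W_4})=\sin(2\theta_2-\theta_4).
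\end{align*}
Elimination shows that $\mathcal M$ is invertible and that $S=\mathcal M^{-1}e$ is given by
\begin{align*}
\tfrac3{50}S_3&=\tfrac45e_1+e_2+\tfrac{28}{25}e_3+\tfrac54e_4,&S_2&=\tfrac45e_3+\tfrac{17}{20}S_3,\\
S_1&=-\tfrac45e_1-\tfrac{13}{45}S_2-\tfrac5{36}S_3,&S_4&=4e_4-\tfrac{40}9S_3 .
\end{align*}
Each $S_i$ is affine in $\rho^2$. Both coefficients are positive for $S_2$ and $S_3$, and both are negative for $S_1$ and $S_4$.

The derivative $\partial_\theta T$ at $\theta=0$ is injective. Its range is the kernel of the linear form
$$\ell(T)=T_1+T_4+(T_2+T_3)/\rho .$$
After dividing the second and third rows of $\partial_\theta T$ by $\rho$, this matrix no longer depends on $\rho$. It follows that
$$\det\partial_XP(0,\rho,0)=C\rho^2\ell(S),$$
with a constant $C\ne0$ independent of $\rho$. By the signs found above, $\ell(S)\to+\infty$ as $\rho\to0$, and $\ell(S)\to-\infty$ as $\rho\to+\infty$. So the determinant has opposite signs at some points $0<\rho_1<\rho_2$.

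\underline{Step III.} Fix $\varepsilon>0$ so small that the following hold:
\begin{itemize}
\item $\det\partial_XP(0,\rho,\varepsilon)$ has opposite signs at $\rho_1$ and $\rho_2$;
\item $\partial_\theta P(0,\rho,\varepsilon)$ is injective for all $\rho\in[\rho_1,\rho_2]$;
\item $\psi_1,\dots,\psi_4\ne0$ for $|X|\le1$ and $\rho\in[\rho_1,\rho_2]$.
\end{itemize}
For small $h>0$, the Brouwer degrees of $P(\cdot,\rho_1,\varepsilon)$ and $P(\cdot,\rho_2,\varepsilon)$ on the ball $|X|<h$ are different. By homotopy invariance, $P(X,\rho,\varepsilon)=0$ for some $\rho\in[\rho_1,\rho_2]$ and some $X$ with $|X|=h$.

If $h$ is small enough, the second property excludes $\sigma=0$. Replacing $t$ by $-t$ if necessary, we may assume that $\sigma>0$.

\underline{Step IV.} Since $P=0$, the numbers $k_n=\varepsilon W_n/\psi_n$, $n=1,\dots,4$, are real. Take $b$ so large that
$$b+2\sum_{n=1}^4k_n\cos ns>0\quad(s\in\R),\qquad b>\Lambda,\qquad a:=\sqrt{b-\Lambda}>\varepsilon\sigma/2 .$$
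Choose an even, smooth, compactly supported $\zeta\ge0$ with $\sum_{j\in\mathbb Z}\zeta(s+2\pi j)=1$, and set
$$k(s)=\frac{\zeta(s)}{2\pi}\Big(b+2\sum_{n=1}^4k_n\cos ns\Big).$$
Then $k\ge0$ is even, $\int k=b$ and $k*\psi=b+\varepsilon W$. Thus (\ref{eig}) becomes
$$\psi''-\varepsilon\sigma\psi'+\psi\,(a^2-k*\psi)=0 .$$
Therefore $\phi(t)=ba^{-2}\psi(t/a)$ solves (\ref{tw}), with the density $K(s)=k(s/a)/(ab)$ and the speed $c=\varepsilon\sigma/a\in(0,2)$. This solution is positive and periodic, and it is not constant because $\psi_1\ne0$. Theorem \ref{T5} is proved. \hfill$\square$

\section{Appendix: Proof of Lemma \ref{Lw}}

Let $K^{*n}$ be the $n$-th convolution power of $K$, with $K^{*0}=\delta_0$, and define
$$\chi(t)=\sum_{n\ge0}(1+\varepsilon)^{-n}\int e^{-\varepsilon|t+s|}K^{*n}(ds).$$
This function is positive, bounded and integrable. It satisfies $\chi(t+h)\ge e^{-\varepsilon|h|}\chi(t)$ for all $t$ and $h$. Hence it is Lipschitz, $|\chi'|\le\varepsilon\chi$ almost everywhere, and
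$$\big(\chi(t)-\chi(t+s)\big)_+\le\min\{1,\varepsilon|s|\}\,\chi(t).$$
Shifting the index of summation, we also get
$$\int\chi(t+s)K(ds)=(1+\varepsilon)\big(\chi(t)-e^{-\varepsilon|t|}\big)\le(1+\varepsilon)\chi(t).$$
Since $|z|=z+2(-z)_+$, it follows that
$$\int|\chi(t+s)-\chi(t)|\,K(ds)\le\eta^2\chi(t),\qquad\eta^2:=\varepsilon+2\int\min\{1,\varepsilon|s|\}\,K(ds).$$
By dominated convergence, $\eta\to0$ as $\varepsilon\to0$. \hfill$\square$

\end{document}
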